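# Soliton Stars at Arbitrary Charge Density

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the charged fermion fluid in the AdS soliton, which is a holographic model of a confined Fermi liquid. We prove that backreacted soliton stars exist for every fermion mass $m$ and coupling $\beta$, and we determine how their branch ends. The endpoint found numerically at small $\beta$ is a coordinate singularity. For $m<1$ there is a soliton star with less energy than the electron star at every charge density, so the deconfinement transition reported in this range does not occur. At small $\beta$ it is replaced by a jump between two confined solutions. We also find the exact power law for the energy difference at large density. For $m\ge1$ the charge of soliton stars is bounded, and their branch ends on the extremal black hole. Thus the homogeneous system deconfines at zero temperature if and only if $m\ge1$.

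## 1. Introduction

A charged fluid of bulk fermions gives one of the simplest holographic descriptions of a metal. With a planar boundary it forms an electron star, whose interior is a Lifshitz geometry [2]. To describe an ordinary Fermi liquid one would like the gauge sector to be confined [3]. Bhattacharya, Ogawa, Takayanagi and Ugajin [1] achieved this by placing the fluid in the five-dimensional AdS soliton [4], and called the resulting solutions soliton stars.

Their solutions are labelled by the chemical potential $h_0$ at the tip. Numerical integration led them to three cases. For $m<1$ and $\beta$ above a value $\beta_c$, the stars reach arbitrarily large charge density and approach the electron star. Otherwise the branch was found to stop at a value $h_0^*$, with finite charge density. The star then either gives way to a deconfined solution (case 2) or first becomes thermodynamically unstable (case 3). We know of no later work that revises this picture.

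Here we solve the global problem without numerics. Let $\mathcal Q$ and $\mathcal E$ be the charge and energy densities on a boundary circle of unit radius, and let $\mathcal R=\mathcal E^3/\mathcal Q^4$. The extremal black hole has $\mathcal R=81$. The electron star has a constant ratio $\mathcal R_{ES}$ and a Lifshitz exponent $\alpha$. As in [1], the *ground state* is the solution of least energy, at given $\mathcal Q$, among these two and the soliton stars. We prove the following.

**(I)** For all $\beta>0$ and $m\ge0$ there is a finite $h_c>m$ such that every $h_0\in(m,h_c)$ gives a soliton star. The solution at $h_0=h_c$ has a smooth tip and an infinite throat. The throat is Lifshitz for $m<1$ and $AdS_2\times\mathbb R^2\times S^1$ for $m\ge1$.

**(II)** Let $m<1$. For every $\beta>0$ and every $\mathcal Q>0$ the ground state is a soliton star, with $\mathcal R<\mathcal R_{ES}<81$. As $h_0\to h_c$ we have $\mathcal Q\to\infty$ and
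$$\mathcal E_{ES}(\mathcal Q)-\mathcal E=(c+o(1))\,\mathcal Q^{-(\alpha-1)/3},\qquad c>0. \tag{1.1}$$

**(III)** Let $m\ge1$. The charge density of all soliton stars is bounded. As $h_0\to h_c$ we have $\mathcal R\to81$ and $\mathcal Q\to\mathcal Q_{\rm end}\in(0,\infty)$. The ground state is a soliton star for $\mathcal Q<\mathcal Q_{\rm end}$, and the black hole for all large $\mathcal Q$.

**(IV)** For any fixed $m$ and sufficiently small $\beta$, we have $h_0^*<h_c$, and $\mathcal Q$ is not monotonic along the branch. If also $m<1$, the ground state jumps from one soliton star to another as $\mathcal Q$ increases.

Several ingredients have precedents. Way constructed Lifshitz solitons numerically in a massive vector model, and showed that their energy is negative whenever they exist [5]. This suggests the sign in (1.1) at large density. Scalar solitons in global AdS are known numerically to approach planar solutions at large charge [6], and the limit in (III) resembles the quasi-black holes of charged dust [7]. Our shooting argument follows the strategy of Breitenlohner, Forgács and Maison [8]. To reach every density in (II) we use the graph selector of Chaperon and Sikorav, in the form proved in [9].

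Section 2 reduces the field equations to a first order system and derives the first law. Section 3 treats the electron star and the black hole. We construct the soliton stars in §4, compare energies in §5, and discuss open questions in §6. The appendices contain the longer calculations.

## 2. The basic setup

### 2.1 The equations of motion

We use the field equations and units of [1], but take the proper distance $r$ from the tip as the radial coordinate:
$$ds^2=-e^{2A}dt^2+dr^2+b^2d\theta^2+e^{2C}(dx^2+dy^2),\qquad b=e^B,\quad \theta\simeq\theta+2\pi .$$
The gauge field is $h(r)dt$. The local chemical potential is $\mu=he^{-A}$ and the electric field is $E=h'e^{-A}$. The fluid has charge density, pressure and energy density
$$\sigma=\frac\beta4(\mu^2-m^2)^2,\qquad p=\int_m^\mu\sigma\,d\mu,\qquad \rho=\mu\sigma-p$$
for $\mu>m$, and all three vanish for $\mu\le m$. They are $C^1$ functions of $\mu$. Since $\sigma/\mu^4$ is nondecreasing,
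$$\mu\,\sigma_\mu\ge4\sigma,\qquad \rho\ge4p, \tag{2.1}$$
where $\sigma_\mu=d\sigma/d\mu$.

Put $V=be^{A+2C}$ and $q=Ebe^{2C}$. The Einstein and Maxwell equations are
$$\begin{aligned}
(VA')'&=V\left[4+\tfrac23E^2+\tfrac23(\rho+2p)\right],\\
(VB')'=(VC')'&=V\left[4-\tfrac13E^2-\tfrac13(\rho-p)\right],\\
q'&=\sigma be^{2C},
\end{aligned}\tag{2.2}$$
together with the constraint
$$A'B'+2(A'+B')C'+C'^2=6+p-\tfrac12E^2. \tag{2.3}$$

### 2.2 Solution near the tip

A regular tip has $A=C=A'=C'=q=b=0$, $b'=1$ and $h=h_0\ge0$ at $r=0$. The $B$ and $C$ equations then give
$$b=e^C\int_0^r e^{-A-3C}dr .$$
Substitute this into the remaining equations and integrate from the tip. Since $b/r$ and $V/r$ tend to one, the resulting map on continuous functions $(A,C,h)$ is a contraction on a short interval. There is therefore a unique solution, and it is $C^1$ in $h_0$. For $h_0>m$ the same contraction applies to even analytic functions, so the tip is smooth.

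By (2.2), $V^2$ times the difference of the two sides of (2.3) is constant. It vanishes at the tip, so the constraint holds everywhere.

At the tip,
$$C''(0)=\tfrac16\left[12-\rho(h_0)+p(h_0)\right].$$
The polynomial $\mathcal D(h_0)$ whose root defines $h_0^*$ in [1] is exactly $60(\rho-p-12)$. At $h_0^*$, therefore, $C''(0)$ changes sign. The coordinate $z=e^{-C}$ of [1] fails there, while the geometry remains smooth.

### 2.3 Reduction to first order

Equations (2.2) have two first integrals of a familiar type (see e.g. [5]), whose values are fixed at the tip:
$$V(B'-C')=1,\qquad V(A'-C')=qh .$$
Define the mean spatial expansion and the shear,
$$w=\tfrac13(B'+2C'),\qquad S=B'-C'=1/V .$$
Then
$$A'=w-\tfrac13S+E\mu,\qquad B'=w+\tfrac23S,\qquad K\equiv V'/V=A'+3w .$$
The field equations become the autonomous system
$$\begin{aligned}
w'&=2-2w^2-\tfrac19S^2-\tfrac13\rho-\tfrac16E^2,\\
E'&=\sigma-3wE,\qquad \mu'=E-A'\mu,\qquad S'=-KS,
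\end{aligned}\tag{2.4}$$
on the invariant surface
$$6w^2+3wE\mu-wS-\tfrac13S^2=6+p-\tfrac12E^2. \tag{2.5}$$
Wherever $K\neq0$, the constraint determines $w$ locally in terms of $(E,\mu,S)$. Solutions starting from a tip have $S,A'>0$ and $E,\mu\ge0$.

Combining (2.4) and (2.5) gives the identity
$$3w'+\mu E'+SB'=0. \tag{2.6}$$
At $w=0$ it reads $3w'=-\mu\sigma-\frac23S^2<0$. Once $w$ has vanished it therefore stays negative, and the solution cannot reach an AdS boundary. We say that such a solution *collapses*.

### 2.4 Boundary charges and the first law

AdS$_5$ is the fixed point $P_{UV}$ with $(w,E,\mu,S)=(1,0,0,0)$. Its eigenvalues are $-1,-3,-4$, so it attracts an open set of orbits. A **soliton star** is a solution with $h_0>m$ that converges to $P_{UV}$. Appendix C shows that its fluid fills a single region around the tip, as assumed in [1].

From (2.4),
$$\begin{aligned}
(Sb^4)'&=(3S-E\mu)\,Sb^4,\\
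(Eb^3)'&=\sigma b^3+2S\,Eb^3,\\
(\mu b)'&=Eb+(S-E\mu)\,\mu b .
\end{aligned}\tag{2.7}$$
Convergence to $P_{UV}$ is exponential, with $b\asymp e^r$ and $\sigma\le\beta\mu^4/4=O(e^{-7r/2})$. Taking the three equations in order, we find that the limits
$$\mathcal J=\lim Sb^4,\qquad \mathcal Q=\tfrac12\lim Eb^3,\qquad \tilde\mu=\lim\mu b$$
exist. By (2.5), so does
$$\mathcal E=3\lim(1-w^2)b^4=3\tilde\mu\mathcal Q-\tfrac12\mathcal J. \tag{2.8}$$
The quantities $\mathcal Q$, $\tilde\mu$, $\mathcal E$ are the charge density, chemical potential and energy density of [1], in the boundary frame $f_\infty=k_\infty=1$. The quantity $\mathcal J$ measures the pressure anisotropy and is positive for every soliton star. The AdS soliton has $\mathcal E=-1/16$ and $\mathcal J=1/8$.

With $v=1/b$ as the independent variable, (2.7) is regular at $v=0$. Indeed $\sigma/v^4$ vanishes for small $v$ if $m>0$, and equals $\beta(\mu b)^4/4$ if $m=0$. Hence $(\tilde\mu,\mathcal Q,\mathcal J)$ are $C^1$ functions of the initial data, and they determine the solution uniquely.

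A rescaling of $b$ acts on these three numbers with weights $(1,3,4)$. The invariants
$$\xi=\frac{\mathcal E}{\mathcal Q^{4/3}}=\mathcal R^{1/3},\qquad j=\frac{2\mathcal J}{3\mathcal Q^{4/3}}$$
therefore label uniquely the orbits of (2.4) that reach $P_{UV}$ with $\mathcal Q>0$.

Now let $\delta=\partial/\partial h_0$ at fixed $r$, and put $\Theta=3\delta w+\mu\,\delta E+S\,\delta B$. Varying (2.4) and using $\delta\rho=\mu\,\delta\sigma$ gives $\Theta'=-K\Theta$, so $V\Theta$ is constant. At the tip $V\delta w$, $V\delta E$ and $\delta B$ tend to zero. Hence $\Theta=0$.

By (2.6) the same relation holds for variations at fixed $b$, where it reads $3\delta w=-\mu\,\delta E$. At the boundary this is $d\mathcal E=4\tilde\mu\,d\mathcal Q$. Using (2.8), we can write it as
$$d\xi=j\,du,\qquad u=\ln\mathcal Q. \tag{2.9}$$

We will also need the fact that **$h_0\mapsto(\xi,j)$ is an injective immersion**. It is injective because $(\xi,j)$ determines the orbit, and the orbit determines the tip value of $\mu$. Next, if $\delta\xi=\delta j=0$, then $(\delta E,\delta\mu,\delta S)$ is a constant multiple of $(E',\mu',S')$. Near the tip $S'\sim-r^{-2}$ while $\delta S=o(r^{-1})$, so the multiple is zero. This contradicts $\delta\mu(0)=1$.

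## 3. The electron star and the extremal black hole

These solutions have $S=0$. Throughout this section we set $S=0$ and take $w,E,\mu\ge0$.

### 3.1 IR geometries

A fixed point satisfies
$$\sigma=3wE,\qquad E(1-\mu^2)=w\mu .$$
If $E=0$, it is $P_{UV}$. If $w=0$, then $\mu=1$, $\sigma=0$ and $E^2=12$. This is the $AdS_2$ throat, and it exists exactly when $m\ge1$.

In the remaining case $m<\mu<1$, and the constraint becomes
$$\rho+\frac{2(1-\mu^2)}{\mu}\,\sigma+\frac{\mu\sigma}{6(1-\mu^2)}=6. \tag{3.1}$$
By (2.1), the first two terms together have derivative at least $6\sigma(1-\mu^2)/\mu^2>0$. The left side therefore increases from $0$ to $\infty$, and there is exactly one root. This is the Lifshitz point, with
$$\alpha=\frac{A'}{w}=\frac1{1-\mu^2},\qquad E=\alpha w\mu,\qquad K=(\alpha+3)w .$$
For $m=1/3$ and $\alpha=2$, (3.1) gives $\beta\approx70.43$, in agreement with [1].

For every $(\beta,m)$ there is thus exactly one fixed point besides $P_{UV}$. We call it $P_{IR}$.

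### 3.2 Flows away from the IR geometry

Differentiating (2.4) and using $3w'=-\mu E'$ gives
$$\begin{pmatrix}E'\\ \mu'\end{pmatrix}'=
\begin{pmatrix}E\mu-3w&\sigma_\mu\\ 1-\frac23\mu^2&-2E\mu-w\end{pmatrix}
\begin{pmatrix}E'\\ \mu'\end{pmatrix}. \tag{3.2}$$
For $\mu\le1$ the off-diagonal entries are nonnegative. The quadrants $\{E',\mu'\ge0\}$ and $\{E',\mu'\le0\}$ are then preserved as $r$ increases.

At the Lifshitz point the matrix in (3.2) is the Jacobian of the flow. Its trace is $-K$. Since $\sigma_\mu\ge4\sigma/\mu=12\alpha w^2$, its determinant is at most $-(2\alpha^2-5\alpha+12)w^2<0$. The eigenvalues are therefore some $\gamma>0$ and $-K-\gamma$.

The two components of the unstable eigenvector have the same sign. On one half of the unstable manifold, $E$ and $\mu$ decrease for all $r$ and stay positive. There $w$ increases and is bounded by (2.5), so the orbit converges to $P_{UV}$. This orbit is the electron star.

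We can now classify the solutions that will appear as limits.

> **Classification.** A bounded solution on $-\infty<r<\infty$ with $S=0$, $w,E\ge0$ and $0\le\mu\le1$ is $P_{UV}$, $P_{IR}$, or a single orbit $\Gamma$ from $P_{IR}$ to $P_{UV}$. The orbit $\Gamma$ is the electron star for $m<1$ and the extremal black hole for $m\ge1$.

Outside the two invariant quadrants, $E'$ and $\mu'$ keep fixed opposite signs. So $E$, $\mu$ and $w$ are monotonic near both ends, and the solution tends to a fixed point in each direction. If it is not constant, its past limit cannot be the attractor $P_{UV}$ and must be $P_{IR}$.

For $m<1$, the increasing half of the unstable manifold is excluded because no fixed point has larger $E$. This leaves the electron star.

For $m\ge1$ there is no fluid, so $E'=-3wE$. A return to $P_{IR}$ would force $w=0$ and $\mu'\ge0$ throughout, and the solution would be constant. The future limit is therefore $P_{UV}$. Equation (3.3) below gives $\mathcal R=81$. Since also $j=0$, the orbit is that of the extremal black hole.

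### 3.3 Energy of the electron star

Let $M=3(1-w^2)+\frac12E^2$ and $\xi_{\rm loc}=M(E/2)^{-4/3}$, which tends to $\xi$ at the boundary. Equations (2.6) and (2.5) give
$$M'=(2w\mu+E)E',\qquad M=\tfrac34E(2w\mu+E)-\tfrac12p .$$
It follows that
$$\xi_{\rm loc}'=\frac{2p}{3E}\,(E/2)^{-4/3}E'. \tag{3.3}$$
In vacuum $\xi_{\rm loc}$ is constant, and at the $AdS_2$ point $\xi_{\rm loc}^3=81$.

Along the electron star $\xi_{\rm loc}$ is nonincreasing. At the Lifshitz point put $s=2\rho/(3E^2)$. Using $w'=0$ and $E^2=\alpha(\alpha-1)w^2$, we find
$$\xi_{\rm loc}^3=\frac{81(1+s)^3}{1+3s+\frac{12}{\alpha(\alpha-1)}} .$$
Now $\rho\le\mu\sigma=3E^2/\alpha$, so $s\le2/\alpha$ and
$$3s^2+s^3\le\frac{12}{\alpha^2}+\frac8{\alpha^3}<\frac{12}{\alpha(\alpha-1)} .$$
Hence **$\mathcal R_{ES}<81$** for all $\beta>0$ and $m<1$.

From now on $\xi_*$ denotes the value of $\xi$ on $\Gamma$. Thus $\xi_*^3=\mathcal R_{ES}$ for $m<1$, and $\xi_*^3=81$ for $m\ge1$.

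## 4. Global solution for the soliton star

### 4.1 Bounds away from the tip

Consider a solution starting from a tip, on an interval where $w$ has remained positive. The constants in this subsection are independent of $h_0$.

Since $w'\le2-2w^2$, we have $w\le\coth2r$. Fix $\eta>0$ and take $r\ge\eta$. Integrating the $w$ equation over $[r-\eta/2,r]$ bounds the integral of $S^2+\rho+E^2$ over that interval. So $S$, $\mu$ and $E$ are bounded at some point of it. The inequalities
$$S'\le0,\qquad\mu'\le E,\qquad E'\le\sigma(\mu),$$
used in this order, carry these bounds forward to $r$. Hence
$$w,\ E,\ \mu,\ S\ \le\ c(\eta,\beta,m)\qquad(r\ge\eta). \tag{4.1}$$
In particular, a solution that does not collapse exists for all $r$.

By (2.2), $A''\ge4-A'(A'+3w)$. For $r\ge1$ we have $w<7/6$, so $A''\ge2$ whenever $A'\le\frac12$. Thus $K\ge A'\ge\frac12$ for $r\ge2$. Together with
$$(\mu^2-1)'=-2A'(\mu^2-1)-2w+\tfrac23S,$$
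this gives
$$S+(\mu^2-1)_+\le c\,e^{-r/2}\qquad(r\ge2). \tag{4.2}$$

Now take any sequence of non-collapsing solutions and translate them by distances $r_k\to\infty$. By (4.1) and (4.2), a subsequence converges locally uniformly to one of the solutions classified in §3.2.

Apply this to the translates of a single solution. If some limit is $P_{UV}$ or $\Gamma$, the solution enters the basin of $P_{UV}$. Otherwise every limit is $P_{IR}$. So every solution starting from a tip does exactly one of three things:

1. it converges to $P_{UV}$;
2. it converges to $P_{IR}$, in which case we call it *critical*;
3. it collapses.

### 4.2 Bounds on $h_0$

The first possibility is an open condition on $h_0$, because $P_{UV}$ is an attractor. It holds for $0\le h_0\le m$, where the solution is the AdS soliton. The third is also open, because $w$ crosses zero transversally. Appendix A shows that it holds for all large $h_0$.

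The non-collapsing values of $h_0$ therefore form a compact set $\mathcal N$, and every boundary point of the first set is critical. Let $h_c$ be the smallest value that does not lead to $P_{UV}$. Then $m<h_c<\infty$, the solution at $h_c$ is critical, and every $h_0\in(m,h_c)$ gives a soliton star. We call this interval the *main branch*. This proves (I), apart from the finite size of the $AdS_2$ throat, which is established next.

### 4.3 The electron star and the black hole as limits

Take any sequence of soliton stars whose values of $h_0$ tend to a critical value. Let $U$ be a small closed ellipsoid around $P_{UV}$, contained in its basin, whose boundary the flow crosses inward. Let $r_k$ be the radius at which the $k$th solution enters $U$.

The critical solution never meets $U$, so $r_k\to\infty$. Any limit of the translates by $r_k$ passes through $\partial U$, and must therefore be $\Gamma$. Since $\xi$ and $j$ are continuous functions of the entry point,
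$$\xi\to\xi_*,\qquad j\to0. \tag{4.3}$$

It remains to find the limit of $\mathcal Q$. By (2.7), $Eb^3$ is nondecreasing in $r$.

**The case $m<1$.** On a critical solution $E$ and $B'$ have positive limits, so $Eb^3\to\infty$. For a soliton star $2\mathcal Q\ge Eb^3$ at every fixed $r$. Continuity in $h_0$ then gives $\mathcal Q\to\infty$.

**The case $m\ge1$.** For $r\ge2$ we have $E'\ge-4E$ and $\mu'\le E-\mu/2$. With (4.1), these imply that for a sufficiently large fixed $T$,
$$\mu(r)\le\tfrac12+Te^{4T}E(r)\qquad(r\ge2+T).$$
Fluid is present only where $\mu>1$, so $E$ is bounded below there. Also $\sigma\le ce^{-r}$ by (4.2). Equation (2.7) now gives
$$0\le(Eb^3)'\le c\,e^{-r/2}\,Eb^3\qquad(r\ge2+T),$$
uniformly on $\mathcal N$. Hence $\frac12\lim Eb^3$ is a finite continuous function on the compact set $\mathcal N$. This bounds the charge density of all soliton stars.

On a critical solution $E\to\sqrt{12}$, so $b$ increases to a finite value $b_\infty$. By (4.2), $C$ also has a finite limit. The main branch thus ends on the extremal black hole at
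$$\mathcal Q_{\rm end}=\sqrt3\,b_\infty^3 .$$

## 5. Comparison of energy

### 5.1 A continuous energy curve

Put $u_c=\infty$ for $m<1$ and $u_c=\ln\mathcal Q_{\rm end}$ for $m\ge1$. The two ends of the main branch are
$$(u,\xi,j)\to(-\infty,-\infty,\infty)\quad(h_0\to m),\qquad (u,\xi,j)\to(u_c,\xi_*,0)\quad(h_0\to h_c). \tag{5.1}$$
The first limit follows from the charges of the AdS soliton, and the second from §4.3.

If $u$ were monotonic, (2.9) would immediately give $\xi<\xi_*$. But the branch can fold, and parts of it can lie above $\xi_*$. We must show that the parts below $\xi_*$ leave out no density. For this we use the following theorem, which is the case $M=S^1$ of [9, Definition 1.1 and Theorem 1.2].

> **Graph selector theorem.** Let $\Lambda$ be a smooth embedded closed curve in $T^*S^1$, with coordinates $(\xi,P)$. Suppose $P\,d\xi=du$ for a function $u$ on $\Lambda$. Then there is a Lipschitz function $f$ on $S^1$ such that, on a dense open set of full measure, $(\xi,f'(\xi))\in\Lambda$ and $f(\xi)=u(\xi,f'(\xi))$.

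Set $P=1/j$. By §2.4, each compact arc of the main branch is an embedded $C^1$ curve in the $(\xi,P)$ plane, and $P\,d\xi=du$ along it.

Choose $N_k\to\infty$ such that $-N_k$ is a regular value of $\xi$ and $N_k$ is a regular value of $P$. Keep the arc from the last point with $\xi=-N_k$ to the first subsequent point with $P=N_k$. By (5.1) these arcs exhaust the branch. Attach a horizontal ray going left at the initial point, and one going right at the final point. The choice of endpoints ensures that the result is embedded. Smooth it, changing $\xi$, $j$ and $u$ by less than $1/k$.

Far out along the rays, close the curve over a long circle by a graph, with its height chosen so that $\oint P\,d\xi=0$. The theorem now applies. Discard the closing piece and extend $f$ along the rays. Since $f'=P>0$ almost everywhere, $f$ has an increasing Lipschitz inverse $\Xi_k(u)$. By continuity, every pair $(u,\Xi_k(u))$ comes from a point of the curve. For almost every $u$, the derivative $\Xi_k'(u)$ is the value of $j$ at such a point.

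Fix a bounded interval of $u$. By (5.1), $\xi$ and $j$ are bounded on the part of the branch above it. The left ray eventually leaves this interval. The right ray contributes in the limit only for $u\ge u_c$, and there it has $\xi\to\xi_*$ and $j\to0$. By the Arzelà–Ascoli theorem, a subsequence of the $\Xi_k$ converges to a locally Lipschitz nondecreasing function $\Xi$ on $\mathbb R$ with two properties:

- For each $u$, either a star on the main branch has $(\ln\mathcal Q,\xi)=(u,\Xi(u))$, or $u\ge u_c$ and $\Xi(u)=\xi_*$.
- For almost every $u<u_c$, $\Xi'(u)$ lies between the least and greatest values of $j$ among the stars of the main branch with that $u$.

On compact intervals below $u_c$, $j$ is bounded away from zero, so $\Xi$ is strictly increasing there. The first property and (5.1) give $\Xi(u)\to\xi_*$ as $u\to\infty$. We conclude that
$$\Xi(u)<\xi_*\qquad\text{for every }u<u_c. \tag{5.2}$$

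### 5.2 Phase structure

**Light fermions, $m<1$.** By (5.2) and §3.3, at every $\mathcal Q>0$ some soliton star has $\mathcal R<\mathcal R_{ES}<81$. The stars with a given $\mathcal Q$ form a compact set, since $\mathcal Q\to0$ as $h_0\to m$ and $\mathcal Q\to\infty$ at critical values. A ground state therefore exists, and it is a soliton star.

Appendix B shows that, as $h_0\to h_c$,
$$\mathcal E_{ES}(\mathcal Q)-\mathcal E\sim\frac{2\mathcal J}{\alpha+3},\qquad \mathcal J\sim c'\,\mathcal Q^{-(\alpha-1)/3},\quad c'>0. \tag{5.3}$$
This completes (II). The first relation has the same form as Way's relation between the energy and tension of a Lifshitz soliton [5].

**Heavy fermions, $m\ge1$.** By (5.2), a soliton star lies below the black hole whenever $\mathcal Q<\mathcal Q_{\rm end}$. The lowest energy is attained, because $\xi\to\xi_*$ at critical values. At large $\mathcal Q$ there are no soliton stars. This completes (III). The curve $\Xi$ joins the energy of the AdS soliton continuously to that of the black hole.

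**Small $\beta$.** Appendix A shows that, for small $\beta$, the main branch extends past $h_0^*$ and contains a star with $\mathcal R>81$. Since $\xi$ later returns to $\xi_*$, (2.9) shows that $\mathcal Q$ decreases somewhere along the branch.

Let $m<1$, and suppose the ground state could be chosen as a continuous function $h_0(\mathcal Q)$. This function would tend to $m$ as $\mathcal Q\to0$. It could not cross the critical value $h_c$, and it would tend to $h_c$ as $\mathcal Q\to\infty$. It would then pass through the star with $\mathcal R>81$, contradicting (II). So the ground state changes discontinuously, and by (II) it is a soliton star on both sides. This proves (IV).

The star with $\mathcal R>81$ also explains case 2 of [1]. The energy of the soliton stars does cross that of the electron star. At the crossing density, however, another soliton star has lower energy than both.

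## 6. Conclusions and discussions

Whether this model deconfines at zero temperature is decided by the fermion mass alone. For $m<1$ the circle grows without bound along the Lifshitz throat, so a smooth tip can support any charge density. For $m\ge1$ the circle has a finite size in the $AdS_2$ throat, and the charge density is bounded.

For $m<1$ the electron star is beaten at each fixed density. It is therefore also excluded at fixed chemical potential, and as a component of a lowest-energy mixture of homogeneous phases.

Our comparison involves only homogeneous solutions. It does not settle the fate of the instability $\partial\tilde\mu/\partial\mathcal Q<0$ in case 3 of [1]. We have also not proved that the critical value of $h_0$ is unique, or that $\Xi$ always selects the lowest soliton star. Statements (I)–(IV) do not rely on either point, but both would matter for counting the transitions exactly.

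## Appendix A. Scaling arguments

Set
$$(\mu,h)=\lambda(\hat\mu,\hat h),\quad (r,b)=\ell(\hat r,\hat b),\quad E=\frac{\hat E}{\lambda\ell},\quad q=\frac{\hat q}{\lambda},\qquad \beta\lambda^5\ell^2=1 .$$
The hatted equations have $\beta=1$ and mass $m/\lambda$. The cosmological terms are multiplied by $\ell^2$. The $E^2$ terms and the right side of $h'=Ee^A$ are multiplied by $\lambda^{-2}$.

On compact intervals of $\hat r$, the solutions depend continuously on $(\ell,\lambda^{-1})$, including at zero values. The nondecreasing quantity $n=qh=E\mu/S$ is unchanged by the scaling.

### A.1 Collapse at large $h_0$

Take $\lambda=h_0\to\infty$, so that $\ell=(\beta h_0^5)^{-1/2}\to0$. In the limit $\rho=4p$, and the cosmological and electric terms drop out of the Einstein equations. Omitting hats, (2.2) gives
$$n'=5pV,\qquad VA'=\tfrac45n,\qquad VC'=-\tfrac15n,\qquad VB'=1-\tfrac15n .$$
With the constraint (2.3), these become
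$$V'=1+\tfrac15n,\qquad Vn'=n\left(2-\tfrac95n\right).$$
Positivity of $p$ gives $n<10/9$. So the solution is global, $V$ grows linearly, and $n\to10/9$. At some finite radius $\hat r=R$ we therefore have $n=1$, and there
$$V(A'-3w)=\tfrac75n-1=\tfrac25 .$$

Return to the original variables. For large $h_0$, at $r_0=R\ell$ we have $V(A'-3w)>\frac13$ and $q>1/(2h_0)$. Suppose that $w>0$ up to $r=\frac16$.

By (2.1) and (2.2), $[V(K+B')]'\le20V$. Since $B'>0$, this gives $V'\le2+20\int_0^rV$. Hence
$$V\le\frac{2\sinh(\sqrt{20}\,r)}{\sqrt{20}}\le3r\qquad(r\le\tfrac16).$$
Equations (2.2) also give $[V(A'-3w)]'\ge-8V$, and $8\int_0^{1/6}V\le\frac13$. So $A'\ge3w$, that is $A'\ge K/2$, on $[r_0,\frac16]$. It follows that $e^A\ge(V/V(r_0))^{1/2}$ there. Therefore
$$E(\tfrac16)=\frac{qe^A}{V}\bigg|_{r=1/6}\ge\frac{q(r_0)}{\sqrt{V(\frac16)\,V(r_0)}}\ge\frac{1}{2h_0\sqrt{3R\ell/2}}\ \propto\ (\beta h_0)^{1/4}.$$
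For large $h_0$ this contradicts (4.1). All such solutions collapse.

### A.2 Small $\beta$

Take $\ell=1$ and $\lambda=\beta^{-1/5}\to\infty$. The limit is a neutral massless fluid with constant $\hat h$, in which $\hat E$ is a spectator.

Every solution of the limiting system reaches $P_{UV}$. Indeed, at $w=0$ the constraint would read $-S^2/3=6+p$, which is impossible. The inequalities $w\le\coth2r$, $S'\le0$, $\hat\mu'\le0$ and $\hat E'\le\hat\sigma$ give global existence. As in §4.1, $A'\ge\frac12$ for $r\ge2$, so $S$ and $\hat\mu$ decay. The remaining equations then give $w\to1$ and $\hat E\to0$.

For large $\hat h_0$, a further rescaling brings the core close to the solution of A.1, so $n$ exceeds $\frac13$ at a finite radius. By (2.8),
$$\mathcal E=\tfrac12\mathcal J\,\big(3n(\infty)-1\big)>0 .$$
Fix such a value $\hat h_0=H$, with $H^5>80$.

By compactness and the stability of $P_{UV}$, for small $\beta$ every $\hat h_0\in[0,H]$ still leads to $P_{UV}$. Thus $h_c>\lambda H$. The equation $\rho-p=12$ gives $h_0^*/\lambda\to80^{1/5}$, so $h_0^*<h_c$.

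The hatted boundary charges are continuous in $\lambda^{-1}$, because $\hat\sigma\le\hat\mu^4/4$ makes the convergence in (2.7) uniform. At $\hat h_0=H$, therefore, $\mathcal E$ has a positive limit while $\mathcal Q=O(\lambda^{-1})$. Hence $\mathcal R\to\infty$ as $\beta\to0$.

## Appendix B. The energy difference at large density

Let $m<1$, and consider the sequence of §4.3 with $h_0\to h_c$. In the full three-dimensional system $P_{IR}$ is hyperbolic, with eigenvalues $\gamma$, $-K$ and $-K-\gamma$. The vector field is smooth near it.

For large fixed $T$ and large $k$, the solutions stay in a small neighbourhood of $P_{IR}$ on $[T,r_k-T]$. Otherwise some limit of translates would differ from $P_{IR}$ and yet never enter the interior of $U$, contrary to §3.2. Hyperbolicity then bounds their distance from $P_{IR}$ on this interval by
$$c\left(e^{-\eta r}+e^{-\eta(r_k-r)}\right)$$
for some $\eta>0$.

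The logarithmic derivative of $Sb^{\alpha+3}$ is $(\alpha+3)B'-K$, which vanishes at $P_{IR}$. Apply dominated convergence to each half of the interval. This shows that $Sb^{\alpha+3}$ at $r_k$ has a finite positive limit. By (2.7), $\mathcal J\mathcal Q^{(\alpha-1)/3}$ equals this number times a positive continuous function of the entry point into $U$. This proves the second relation in (5.3), or equivalently
$$j\sim\tfrac23c'e^{-\nu u},\qquad \nu=\frac{\alpha+3}{3}. \tag{B.1}$$

Next write the local unstable manifold as $S=0$, $\mu=\mu_*(E)$, and put $\chi=\mu-\mu_*(E)$. Invariance of this manifold implies $\chi'=a_1\chi+a_2S$ with smooth coefficients, where $a_1=-K-\gamma$ at $P_{IR}$. Thus
$$(\chi/S)'=(a_1+K)(\chi/S)+a_2,$$
and $a_1+K\le-\gamma/2$ in the neighbourhood. By variation of constants, $\chi/S$ at $r_k-T$ converges to a finite number determined by $\Gamma$.

Near the limiting point on $\Gamma$, the $C^1$ function $\xi-\xi_*$ vanishes when $\chi=S=0$, and $j$ is $S$ times a positive continuous function. Hence $(\xi_*-\xi)/j$ has a finite limit as $h_0\to h_c$.

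We evaluate this limit on the stars selected in §5.1. By (B.1), $\Xi'(u)=(\frac23c'+o(1))e^{-\nu u}$ almost everywhere. Integrating to $u=\infty$ gives $\xi_*-\Xi\sim j/\nu$, so the limit is $1/\nu$. Multiplying by $\mathcal Q^{4/3}$ gives the first relation in (5.3).

## Appendix C. The surface of the star

Consider a point of a soliton star where $\mu\le m$ and $\mu'=0$. There $E=A'\mu$, and hence $E^2=A'(A'-C')$. Equations (2.2) and (2.3) reduce to
$$\mu''=\tfrac13\mu\left[A'(A'+2C')-12\right],\qquad (A'+2C')(A'+3w+S)=12 .$$
Since $A'$, $w$ and $S$ are positive, $\mu''<0$. So $\mu$ crosses the value $m$ with negative slope and decreases from then on. The fluid occupies a single interval starting at the tip.
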